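# EXCEPTIONAL SETS FOR WAVELET PACKET BASES: THE CRITICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.**

A family of disjoint dyadic intervals determines an orthonormal system of wavelet packets. Coifman, Meyer, and Wickerhauser showed that this system is complete when the intervals miss only countably many points of the half line, and asked whether a null set may be missed. Saliani gave a counterexample. We determine the answer for every continuous, mildly localized wavelet. Each such wavelet has a critical dimension $D\in(0,1]$: any set of smaller Hausdorff dimension may be missed, and some set of dimension $D$ may not. The answer is affirmative exactly when $D=1$, and this happens exactly when the integer samples of every packet form a unit vector. We deduce that the answer is negative for all continuous compactly supported wavelets, but affirmative for certain wavelets in the Schwartz class.

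**Introduction.**

Let $m_i(\xi)=\sum_k a_i(k)e^{-ik\xi}$, $i=0,1$, be two filters, and let $\phi$ be a function on $\mathbf R$. We call these data *regular* if

(a) $m_0$ and $m_1$ are Lipschitz, $m_0(0)=1$, and the matrix $\big(m_i(\xi+t\pi)\big)_{i,t=0,1}$ is unitary for every $\xi$;

(b) $\phi(x)=2\sum_k a_0(k)\phi(2x-k)$, $\int\phi=1$, and the integer translates of $\phi$ are orthonormal;

(c) $\phi$ is continuous, and $|\phi(x)|\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$.

Apart from Haar's wavelet, the Daubechies, Meyer, and Battle–Lemarié wavelets are all regular. Note that (a) forces $m_0(\pi)=m_1(0)=0$.

The *wavelet packets* are defined by $w_0=\phi$ and
$$w_{2n+i}(x)=2\sum_k a_i(k)\,w_n(2x-k),$$
so that $w_1$ is the wavelet. To the dyadic interval $I=[2^jn,2^j(n+1))$ we attach the orthonormal functions $2^{j/2}w_n(2^jx-k)$, $k\in\mathbf Z$, and their closed span $W(I)$. The space $W(I)$ is the orthogonal sum of the spaces attached to the two halves of $I$, and $L^2(\mathbf R)=\bigoplus_{n\ge0}W([n,n+1))$. (See [3].) Thus a family $\mathcal I$ of disjoint dyadic intervals gives an orthonormal system $\mathcal B(\mathcal I)$. Its *exceptional set* is
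$$E(\mathcal I)=[0,\infty)\setminus\bigcup_{I\in\mathcal I}I .$$

How small must the exceptional set be for $\mathcal B(\mathcal I)$ to be a basis? Coifman, Meyer, and Wickerhauser [3] proved, under a nonvanishing condition on $m_0$, that it is enough for it to be countable. For the Haar and Shannon filters, the exact condition is that it have Lebesgue measure zero, and they raised the question of whether measure zero suffices in general. The question amounts to the absolute continuity of certain measures on the frequency axis. These measures were studied by Saliani [8] and Jorgensen [4], and Saliani [9] later answered the general question in the negative by an explicit example. As far as we know, the case of the Daubechies wavelets has remained open, and no smooth, localized wavelet with an affirmative answer has been found.

We treat all regular wavelets at once. Theorem 1 replaces "countable" by a sharp condition on the Hausdorff dimension. Theorem 2 characterizes the wavelets for which measure zero suffices, and shows that none of them has compact support. It also shows that the answer depends on the phase of the filter: two Meyer wavelets with the same $|m_0|$ can give opposite answers. The last section extends Theorem 1 and the characterization to matrix dilations of $\mathbf R^d$.

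We use the operator formulation of Bratteli, Evans, and Jorgensen [2], [4]. For finite filters, the stationary measure constructed below is of the kind introduced by Kusuoka [5].

**The probabilities on frequency sequences.**

For $c\in\ell^2=\ell^2(\mathbf Z)$, put $\hat c(\xi)=\sum c(k)e^{-ik\xi}$, and let $e_k$ denote the standard basis. Define
$$(F_ic)(j)=\sqrt2\sum_k\overline{a_i(k-2j)}\,c(k),\qquad A_i=\sqrt2\,F_i .$$
In terms of Fourier series,
$$\widehat{F_i^*c}(\xi)=\sqrt2\,m_i(\xi)\hat c(2\xi),\qquad \sqrt2\,\widehat{F_ic}(2\xi)=\sum_{t=0,1}\overline{m_i(\xi+t\pi)}\,\hat c(\xi+t\pi).\tag1$$
Condition (a) gives the Cuntz relations
$$F_iF_j^*=\delta_{ij}\,\mathrm{Id},\qquad F_0^*F_0+F_1^*F_1=\mathrm{Id}.\tag2$$

*The probability space.* Let $\Omega=\{0,1\}^{\mathbf N}$, with shift $\sigma$ and uniform product measure $\lambda$. We give $\Omega$ the metric in which cylinders of length $N$ have diameter $2^{-N}$. Apart from a countable set, binary expansion identifies $\Omega$ with $[0,1)$, preserving measure and Hausdorff dimension.

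For a word $\epsilon=\epsilon_1\cdots\epsilon_N$, write $[\epsilon]$ for its cylinder, $I_\epsilon$ for its dyadic interval, and $F_\epsilon=F_{\epsilon_N}\cdots F_{\epsilon_1}$. Define $A_\epsilon$ in the same way. By (2), the projections $P([\epsilon])=F_\epsilon^*F_\epsilon$ are consistent, so they extend to a projection-valued measure $P$ on $\Omega$. Put $P_c(B)=\|P(B)c\|^2$. If $c$ is a unit vector, then $P_c$ is a probability, and
$$P_c([\epsilon])=\|F_\epsilon c\|^2 .$$
Given that the first $N$ digits are $\epsilon$, the remaining digits have law $P_{c_N}$, where $c_N=F_\epsilon c/\|F_\epsilon c\|$.

The basis $w_n(x-k)$ identifies $W([n,n+1))$ with $\ell^2$, and $P([\epsilon])$ then becomes the projection onto $W(n+I_\epsilon)$. Let $E_n$ be what remains of $\Omega$ after removing every cylinder $[\epsilon]$ for which $n+I_\epsilon$ lies in a member of $\mathcal I$. Then
$$\mathcal B(\mathcal I)\text{ is a basis of }L^2(\mathbf R)\iff P(E_n)=0\text{ for all }n\ge0.\tag3$$
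Up to a countable set, $E_n$ is a copy of $E(\mathcal I)\cap[n,n+1)$.

THEOREM 1. *For regular data there is a number $D$, $0<D\le1$, with the following properties.*

(i) *If $\dim E(\mathcal I)<D$, then $\mathcal B(\mathcal I)$ is a basis. There is a family with $\dim E(\mathcal I)=D$ for which it is not a basis.*

(ii) *If $D=1$, then $\mathcal B(\mathcal I)$ is a basis if and only if $E(\mathcal I)$ has Lebesgue measure zero.*

(iii) *If $D<1$, then $P$ is carried by a set of dimension $D$, and there are bases $\mathcal B(\mathcal I)$ for which $\sum_{I\in\mathcal I}|I|$ is arbitrarily small.*

In particular, when $D<1$, measure zero is neither sufficient nor necessary.

**Proof of Theorem 1.** We need two propositions. The first says that the random vectors $c_N$ are tight. Put
$$|c|_*=\Big(\sum_k k^2|c(k)|^2\Big)^{1/2}.$$
A vector with $|c|_*<\infty$ is summable, and the sets $\{\|c\|\le R,\ |c|_*\le R\}$ are compact in $\ell^2$.

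PROPOSITION 1. *There is a constant $B_0$ such that, for all $c$ and $N$,*
$$\Big(\sum_{|\epsilon|=N}|F_\epsilon c|_*^2\Big)^{1/2}\le 2^{-N}|c|_*+B_0\|c\| .\tag4$$

For a unit vector $c$, the sum on the left is the $P_c$-expectation of $|c_N|_*^2$.

**Proof of Proposition 1.** We may assume that $|c|_*<\infty$. This quantity is the norm of $\hat c\,'$ in $L^2(d\xi/2\pi)$. Differentiate the second formula in (1); a factor 2 appears on the left. On the right, the terms containing $\hat c\,'$ are the image of $\hat c\,'$ under the isometry $(F_0,F_1)$. The terms containing $m_i'$ define a bounded operator applied to $c$, whose norm we call $B_0$. Hence
$$\big(|F_0c|_*^2+|F_1c|_*^2\big)^{1/2}\le\tfrac12\big(|c|_*+B_0\|c\|\big).$$
Let $y_N$ be the left side of (4). Minkowski's inequality gives $y_{N+1}\le\frac12(y_N+B_0\|c\|)$, and (4) follows. ∎

The second proposition concerns the integer samples
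$$s_n=\big(\overline{w_n(-j)}\big)_{j\in\mathbf Z}.$$
The recursion for the packets says that
$$A_is_n=s_{2n+i}.\tag5$$
These vectors are summable, since $s_0,a_0,a_1$ are. The continuous periodic function $\sum_k\phi(x-k)$ has mean one, and its other Fourier coefficients vanish because $m_0(\pi)=0$. Therefore $\hat s_0(0)=1$, and $s_0\ne0$.

PROPOSITION 2. *For every summable $c$,*
$$\lim_{N\to\infty}A_0^Nc=\hat c(0)\,s_0\quad\text{in }\ell^2,\tag6$$
$$\lim_{N\to\infty}\sum_{|\epsilon|=N}\big|\widehat{F_\epsilon c}(0)\big|^2=\|c\|^2.\tag7$$
*Every nonzero closed subspace of $\ell^2$ that is invariant under $F_0$ and $F_1$ contains $s_0$.*

**Proof of Proposition 2.** By (c), the map $\Phi(x)=\big(\overline{\phi(x-j)}\big)_j$ is bounded and continuous from $\mathbf R$ to $\ell^2$. The function $f=\sum c(k)\phi(\cdot-k)$ is integrable, and $F_0^Nc$ lists its inner products with the functions $2^{-N/2}\phi(2^{-N}x-j)$. Thus
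$$A_0^Nc=\int f(x)\,\Phi(2^{-N}x)\,dx .$$
Dominated convergence gives (6).

By (1) and (a),
$$\sum_i|\widehat{F_ic}(2\xi)|^2=\tfrac12\big(|\hat c(\xi)|^2+|\hat c(\xi+\pi)|^2\big).$$
Iterating, we find that the sum in (7) equals $2^{-N}\sum_{0\le r<2^N}|\hat c(2\pi r/2^N)|^2$. This is a Riemann sum for a continuous function, which proves (7).

Now let $H$ be a closed invariant subspace, and let $c\in H$ be a unit vector. Given $0<\eta<1$, truncate $c$ to write $c=c'+c''$, with $c'$ finitely supported, $\|c'\|\le1$, and $\|c''\|\le\eta$. For large $N$, Proposition 1 gives
$$\sum_{|\epsilon|=N}\left(\frac{|F_\epsilon c'|_*^2}{(B_0+1)^2}+\frac{\|F_\epsilon c''\|^2}{\eta^2}\right)\le2=2\sum_{|\epsilon|=N}\|F_\epsilon c\|^2 .$$
So the inequality holds termwise for some $\epsilon$ with $F_\epsilon c\neq0$. The unit vector $F_\epsilon c/\|F_\epsilon c\|$ belongs to $H$, and is within $\sqrt2\,\eta$ of a vector $v$ with $|v|_*\le\sqrt2(B_0+1)$. Letting $\eta\to0$ and using compactness, we obtain a unit vector $u\in H$ with $|u|_*<\infty$.

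By (7), $\widehat{F_\epsilon u}(0)\ne0$ for some word $\epsilon$. Applying (6) to $F_\epsilon u$ shows that $s_0\in H$. ∎

We return to the theorem.

*A stationary measure.* Consider the map $\rho\mapsto F_0\rho F_0^*+F_1\rho F_1^*$ on positive operators of trace one, and start from the projection onto $e_0$. By (4), all the iterates satisfy
$$\sum_k k^2\langle\rho e_k,e_k\rangle\le B_0^2 .$$
This inequality defines a convex set that is compact in the trace norm. Hence the Cesàro means of the iterates have a limit point $\rho$, and $\rho$ is a fixed point. Write $\rho=\sum_j\langle\cdot,u_j\rangle u_j$ with $u_1\ne0$; then $\sum_j|u_j|_*^2\le B_0^2$. Define
$$\nu(B)=\operatorname{tr}\big(\rho P(B)\big)=\sum_jP_{u_j}(B).$$
The identity
$$P(\sigma^{-1}B)=\sum_iF_i^*P(B)F_i\tag8$$
holds for cylinders, and therefore for all Borel sets. It shows that $\nu$ is a shift-invariant probability.

*A zero-one law.* Suppose that $\sigma^{-1}B=B$. By (8) and (2), $P(B)$ commutes with both $F_i$. Its range and kernel are then closed invariant subspaces, and they cannot both contain $s_0$. By Proposition 2,
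$$\text{either }P(B)=0\text{ and }\nu(B)=0,\quad\text{or }P(B)=\mathrm{Id}\text{ and }\nu(B)=1.\tag9$$
In particular, $\nu$ is ergodic. Let $D$ be its entropy, in base 2.

*Positivity of $D$.* Let $c$ be a unit vector with $|c|_*<\infty$. We claim that $P_c$ is not a point mass. If it were concentrated at $\omega$, we would have $c=F_\epsilon^*F_\epsilon c$ for every initial word $\epsilon$ of $\omega$. By (1), $\hat c$ would vanish at the zeros of $m_{\omega_N}(2^{N-1}\xi)$, for every $N$. These zeros are dense, since $m_0(\pi)=m_1(0)=0$. As $\hat c$ is continuous, this is impossible.

Put $u=u_1/\|u_1\|$, and let $K$ be the compact set of unit vectors with $|c|_*^2\le2(|u|_*+B_0)^2$. The entropy of the first $J$ digits under $P_c$ is continuous in $c$ and nondecreasing in $J$. By the claim and compactness, there are $J$ and $\eta>0$ such that it is at least $\eta$ throughout $K$.

Under $P_u$, the vector reached after $N$ digits lies in $K$ with probability at least $1/2$, by (4). Conditional entropy is concave in the underlying measure. Therefore
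$$H_\nu(\omega_{N+1},\dots,\omega_{N+J}\mid\omega_1,\dots,\omega_N)\ge\|u_1\|^2\eta/2 .$$
The left side tends to $JD$, so $D>0$.

*Conclusion.* By the Shannon–McMillan–Breiman theorem, the set
$$G=\big\{\omega:\ -N^{-1}\log_2\nu([\omega_1\cdots\omega_N])\to D\big\}$$
has $\nu$-measure one. By Billingsley's lemma, $\dim G=D$, and every Borel set of positive $\nu$-measure has dimension at least $D$. (Both results are in [1].)

For a Borel set $B$, put $B^*=\bigcup_{m,n\ge0}\sigma^{-m}\sigma^nB$. This is an invariant Borel set containing $B$, and it is a countable union of similar copies of pieces of $B$. Thus $\dim B^*=\dim B$, and $\lambda(B^*)=0$ whenever $\lambda(B)=0$.

If $\dim B<D$, then $\nu(B^*)=0$, and $P(B)=0$ by (9). With (3), this proves the first statement in (i). For the second, choose a compact set $Z\subset G$ with $\nu(Z)>0$. Then $\dim Z=D$ and $P(Z)\ne0$. Let $\mathcal I$ consist of the intervals of the maximal cylinders disjoint from $Z$, together with the intervals $[n,n+1)$, $n\ge1$. For this family $E_0=Z$, so $\mathcal B(\mathcal I)$ is not a basis.

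If $D=1$, then $\nu=\lambda$, since $\lambda$ is the only invariant probability of entropy one. Hence $P(B)=0$ implies $\lambda(B)=0$. The converse follows by applying (9) to $B^*$. This proves (ii).

Finally, $P(G^*)=\mathrm{Id}$ by (9). If $D<1$, then $G^*$ is a null set. Given $\eta>0$, cover it, for each $n\ge0$, by disjoint cylinders of total measure less than $\eta2^{-n-1}$, and place the corresponding intervals in $[n,n+1)$. The resulting family has total length less than $\eta$, and gives a basis by (3). ∎

**The case of dimension one.**

It remains to decide when $D=1$.

**Definition:** A vector $c\in\ell^2$ is *fair* if $\|A_\epsilon c\|=\|c\|$ for every word $\epsilon$, that is, if $P_c=\|c\|^2\lambda$.

The set of fair vectors is closed, and is preserved by $A_0$, $A_1$, and scalar multiplication. By Theorem 1(iii), the existence of a nonzero fair vector implies that $D=1$.

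THEOREM 2. (i) *For regular data, $D=1$ if and only if*
$$\sum_{k\in\mathbf Z}|w_n(k)|^2=1\qquad\text{for every }n\ge0.\tag{S}$$

(ii) *If the data are regular, and $\phi$ and $w_1$ have compact support, then $D<1$.*

(iii) *There are two Meyer wavelets, real valued and in the Schwartz class, with the same $|m_0|$ and with the customary high-pass filter $m_1(\xi)=e^{-i\xi}\overline{m_0(\xi+\pi)}$, such that $D<1$ for the first and $D=1$ for the second.*

**Remark 1.** The case $n=0$ of (S) often settles the matter, whatever the high-pass filter. For the four-coefficient Daubechies filter, the nonzero samples of $\phi$ are $(1\pm\sqrt3)/2$, and their squares add up to 2.

Similarly, suppose that $\hat\phi\ge0$, as for the usual Meyer scale functions and the centered Battle–Lemarié functions of odd degree. Then $\hat\phi$ is integrable, and Poisson summation gives
$$\sum_k|\phi(k)|^2=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_k\hat\phi(\xi+2\pi k)\Big)^2d\xi .$$
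Since $\sum_k\hat\phi(\xi+2\pi k)^2=1$ a.e., this is at least 1. Equality would force $\hat\phi$ to take only the values 0 and 1, which is impossible for a continuous integrable function with $\hat\phi(0)=1$. Hence $D<1$.

**Remark 2.** Continuity cannot be dropped from (ii), and Haar's wavelet is not the only reason. Let $0<t<\pi/2$, $C=\cos t$, and $S=\sin t$. Define filters on $\{0,1,2,3\}$ by
$$2a_0=e^{-it}(C,\,iS,\,iS,\,C),\qquad 2a_1=(C,\,iS,\,-iS,\,-C).$$
They satisfy (a). Since $|m_0(\xi)|^2=C^2\cos^2(3\xi/2)+S^2\cos^2(\xi/2)$ is positive on $[-\pi/2,\pi/2]$, Mallat's theorem [6] gives (b).

Both $A_i$ act unitarily on $Y=\operatorname{span}(e_{-2},e_{-1})$, so every vector of $Y$ is fair. Long words map a finitely supported $c$ into $\operatorname{span}(e_{-3},\dots,e_0)$. On that space, each $F_i$ multiplies the two outer coordinates by numbers of modulus $C/\sqrt2$. Hence $\sum_{|\epsilon|=N}\operatorname{dist}(F_\epsilon c,Y)^2\to0$. By (2), the spaces $F_\epsilon^*Y$ span a dense subspace of $\ell^2$, and so $P$ vanishes on null sets. Thus measure zero suffices for these compactly supported wavelets. We do not classify the discontinuous examples.

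**Proof of (i).** If (S) holds, then $s_0$ is fair by (5), and $D=1$.

Conversely, suppose that $D=1$, and take $c=e_0$. By the proof of Theorem 1(ii), $P_c$ has a density with respect to $\lambda$. For $P_c$-almost every $\omega$, the density is positive at $\omega$, and $\omega$ is a dyadic Lebesgue point. At such a point, for every word $\epsilon$,
$$\|F_\epsilon c_N\|^2=\frac{P_c([\omega_1\cdots\omega_N\epsilon])}{P_c([\omega_1\cdots\omega_N])}\longrightarrow2^{-|\epsilon|}.$$
By (4) and Fatou's lemma, $\liminf|c_N|_*<\infty$ almost surely. Fix $\omega$ with both properties. A subsequence of $c_N$ converges to a fair unit vector $u$ with $|u|_*<\infty$.

By (6), the fair unit vectors $A_0^Nu$ converge to a multiple of $s_0$. Thus $s_0$ is fair, and every $s_n$ is fair with norm $\|s_0\|$. To find this norm, apply (6) to $s_n$. We get $\|s_n\|=|\hat s_n(0)|\,\|s_0\|$, so that $|\hat s_n(0)|=1$. Now (7) gives
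$$\|s_0\|^2=\lim_{N\to\infty}2^{-N}\sum_{0\le n<2^N}|\hat s_n(0)|^2=1,$$
which proves (S). ∎

**Proof of (ii).** Both filters are now finite. Shifting them by a common integer translates all the packets by that integer, and does not affect (S). So we may assume that the first and last nonzero coefficients of $a_0$ are at $0$ and $L-1$. By (a), $L$ is even.

The determinant $\Delta(\xi)$ of the matrix in (a) is a trigonometric polynomial of modulus one that changes sign under $\xi\mapsto\xi+\pi$. It is therefore a monomial of odd degree. Since $m_1(\xi)=-\Delta(\xi)\overline{m_0(\xi+\pi)}$, the first and last nonzero coefficients of $a_1$ are at $2l$ and $2l+L-1$, for some $l\in\mathbf Z$.

The *length* of a finitely supported vector is the number of integers in the smallest interval containing its support. By (1),
$$\operatorname{length}(F_i^*c)=L+2(\operatorname{length}(c)-1)\qquad(c\ne0).\tag{10}$$
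If $F_0c=0$, then $c=F_1^*F_1c$. Hence a nonzero, finitely supported vector in $\ker F_0$ has length at least $L$, with equality only for multiples of the vectors $F_1^*e_b$.

We suppose that $D=1$, so that $s_0$ is fair, and reach a contradiction in four steps.

*Step 1: $s_0$ has length at least 2.* This is the known fact that a continuous, compactly supported orthonormal scale function cannot be interpolating (Xia and Zhang [10]). Indeed, suppose that $s_0=e_b$. Then $A_0e_b=e_b$, so exactly one coefficient $a_0(k)$ with $k\equiv b\pmod 2$ is nonzero, and it equals $1/2$. By (a), the coefficients of the other parity form a trigonometric polynomial of constant modulus, which must be a monomial. Thus $m_0=(1+e^{-i(L-1)\xi})/2$, and $\phi$ is a multiple of the indicator of $[0,L-1]$. This contradicts (c).

*Step 2: fair vectors in a window.* Let $X_r$ be the space of vectors supported in $[r-L+2,r]$. This window contains $L-1$ integers, so $A_0$ is injective on $X_r$. From the definition of $F_i$,
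$$A_iX_r\subset X_{g_i(r)},\qquad g_i(r)=\lfloor r/2\rfloor-il .$$
Define a set of integers $\mathcal R$, with base point $r_*$, by
$$(\mathcal R,r_*)=\begin{cases}(\{-2l,\dots,-1\},\,-1)&\text{if }l>0,\\ (\{0\},\,0)&\text{if }l=0,\\ (\{0,\dots,2|l|-1\},\,0)&\text{if }l<0.\end{cases}$$
Both $g_i$ map $\mathcal R$ into itself. The map $g_0$ fixes $r_*$ and moves every other point of $\mathcal R$ strictly closer to $r_*$. Since $\phi$ is continuous and supported in $[0,L-1]$, we have $s_0\in X_0\cap X_{-1}\subset X_{r_*}$.

We claim that, for each $r\in\mathcal R$, the fair vectors in $X_r$ form exactly one complex line.

First let $c\in X_{r_*}$ be fair. We use the fact that invertibility makes constant growth rigid; compare Protasov and Voynov [7]. The operator $A_0$ is invertible on $X_{r_*}$, and so is $A_0\otimes\overline{A_0}$ on the corresponding tensor product. Hence the two-sided sequence $\|A_0^nc\|^2-\|c\|^2$ satisfies a linear recurrence with nonzero characteristic roots. It vanishes for $n\ge0$, and therefore for all $n\in\mathbf Z$. Thus $c=A_0^n(A_0^{-n}c)$, with $\|A_0^{-n}c\|=\|c\|$. The convergence in (6) is uniform on bounded subsets of $X_{r_*}$, so $c$ is a multiple of $s_0$.

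For general $r\in\mathcal R$, a power of $A_0$ maps $X_r$ injectively into $X_{r_*}$. So $X_r$ contains at most one fair line. On the other hand, a word $\epsilon$ of length $N$ sends $r_*$ to
$$\big\lfloor(r_*-2lp)/2^N\big\rfloor,\qquad p=\sum_j\epsilon_j2^{j-1}.$$
When $2^N\ge2|l|$, these values cover $\mathcal R$ as $p$ runs from $0$ to $2^N-1$. Hence $X_r$ contains one of the nonzero fair vectors $A_\epsilon s_0$. This proves the claim.

*Step 3: $s_0\in X_r$ for every $r\in\mathcal R$.* We argue by induction on $|r-r_*|$. Let $r\ne r_*$, and let $r'$ be the neighbor of $r$ on the side of $r_*$. By the induction hypothesis, $s_0$ lies in $X_{r'}$ and in $X_{g_0(r)}$. By Step 2, there is a fair $c\in X_r$ with $A_0c=s_0$.

Suppose that $c\ne s_0$. The difference $c-s_0$ lies in $\ker F_0$, and is supported in the union $Q$ of the two windows, which contains $L$ integers. Therefore
$$c-s_0=\kappa F_1^*e_b,\qquad\kappa\ne0,\qquad Q=[2b+2l,\ 2b+2l+L-1].$$
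The right endpoint of $Q$ is $\max(r,r')$, and it is odd. Thus $g_1(r)=g_1(r')$. By Step 2, the nonzero fair vectors $A_1c$ and $A_1s_0$ are proportional. Their difference is $\sqrt2\,\kappa e_b$, so $A_1s_0$ is a multiple of $e_b$. It follows that
$$2^{-1/2}F_0^*s_0=F_0^*F_0s_0=s_0-F_1^*F_1s_0$$
is supported in $Q$. But this vector has length at least $L+2$, by (10) and Step 1. Hence $c=s_0$, and the induction is complete.

*Step 4.* The fair vectors $s_0$ and $A_1s_0$ both lie in $X_{g_1(r_*)}$, so $A_1s_0=\zeta s_0$ for some scalar $\zeta$. By (1) and (2),
$$\hat s_0(\xi)=\big(m_0(\xi)+\zeta m_1(\xi)\big)\,\hat s_0(2\xi).$$
Comparing lengths gives $\operatorname{length}(s_0)\ge2\operatorname{length}(s_0)-1$. This contradicts Step 1. ∎

**Proof of (iii).** Choose a smooth, odd, nondecreasing function $\alpha$ such that
$$\alpha=0\ \text{ on }[-\pi/3,\pi/3],\qquad\alpha(\xi+\pi)=\alpha(\xi)+\pi/2 .$$
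Then $|\cos\alpha|$ is a Meyer filter. It has $\hat\phi\ge0$, so $D<1$ by Remark 1.

We now change its phase. Write $\alpha(\xi)=\xi/2+\beta(2\xi)$, where $\beta(\xi)=\sum_{k\ne0}\beta_ke^{ik\xi}$ is smooth, real, and odd. Define
$$\gamma(\xi)=\sum_{k\ne0}\gamma_ke^{ik\xi},\qquad\gamma_k=-\sum_{n\ge0}\beta_{2^nk}.$$
The coefficients $\gamma_k$ decrease rapidly, so $\gamma$ is smooth. It is also real and odd. Since $\gamma_{2k}-\gamma_k=\beta_k$,
$$\gamma(\xi)+\gamma(\xi+\pi)-2\gamma(2\xi)=2\beta(2\xi).\tag{11}$$
Put
$$\theta(\xi)=\gamma(\xi)-\gamma(2\xi)-\alpha(\xi),\qquad m_0=e^{i\theta}\cos\alpha .$$
This filter is smooth and $2\pi$-periodic, with $m_0(0)=1$ and $m_0(-\xi)=\overline{m_0(\xi)}$. The product $\hat\phi(\xi)=\prod_{j\ge1}m_0(\xi/2^j)$ is smooth and has the same modulus as before. Thus $\phi$ is a real, band-limited Schwartz function with orthonormal translates.

By (11), $\theta(\xi)+\theta(\xi+\pi)=-\xi-\pi/2$. Therefore
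$$m_1(\xi)=e^{-i\xi}\overline{m_0(\xi+\pi)}=-ie^{i\theta(\xi)}\sin\alpha(\xi),$$
and
$$m_0(\xi)-m_1(\xi)=e^{i(\theta(\xi)+\alpha(\xi))}=e^{i\gamma(\xi)-i\gamma(2\xi)} .$$
Define $c$ by $\hat c=e^{i\gamma}$. By (1), the last identity reads $\sqrt2\,c=F_0^*c-F_1^*c$. Then (2) gives $A_0c=c$ and $A_1c=-c$. So $c$ is fair, and $D=1$. ∎

**Matrix dilations.**

Let $M$ be an expanding integer $d\times d$ matrix, and let $q=|\det M|$. Take $q$ smooth filters $m_0,\dots,m_{q-1}$, with $m_0(0)=1$, such that the matrix $\big(m_i(\xi+t)\big)$ is unitary. Here $t$ runs over $2\pi(M^T)^{-1}\mathbf Z^d/2\pi\mathbf Z^d$. Let $\phi$ be a continuous scale function for $m_0$, with integral one and orthonormal translates, such that $|\phi(x)|\le C(1+|x|)^{-d-\delta}$. The packets are
$$w_{qn+i}(x)=q\sum_ka_i(k)\,w_n(Mx-k),$$
and the interval $[q^jn,q^j(n+1))$ carries the functions $q^{j/2}w_n(M^jx-k)$.

THEOREM 3. *Theorem 1 and Theorem 2(i) hold in this setting, with $q$-adic intervals and with samples over $\mathbf Z^d$.*

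**Proof.** Put $(F_ic)(j)=\sqrt q\sum_k\overline{a_i(k-Mj)}\,c(k)$ and $A_i=\sqrt q\,F_i$, and measure entropy in base $q$. Only Proposition 1 needs a new argument.

Choose a Euclidean norm with $|M^{-1}x|\le\tau|x|$ for some $\tau<1$. Fix an integer $p>d/2$, and let
$$|c|_*^2=\sum_k|k|^{2p}|c(k)|^2 .$$
As before, $|c|_*<\infty$ implies summability, and the corresponding bounded sets are compact. In the tensor-valued sequence $(Mj)^{\otimes p}(F_ic)(j)$, substitute $Mj=k-(k-Mj)$ and expand. The leading term is the image of $k^{\otimes p}c(k)$ under the isometry $(F_0,\dots,F_{q-1})$. Since the $a_i$ decrease rapidly, the remaining terms are bounded by moments of $c$ of lower order, and hence by $\eta|c|_*+C_\eta\|c\|$ for any $\eta>0$. Taking $\eta$ small, we obtain
$$\Big(\sum_i|F_ic|_*^2\Big)^{1/2}\le\tau'|c|_*+C\|c\|,\qquad\tau'<1 .$$
This gives (4), with $(\tau')^N$ in place of $2^{-N}$.

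The other steps used three facts about the dilation, and all three persist:

1. $M^{-N}x\to0$. This gives (6).
2. The groups $2\pi(M^T)^{-N}\mathbf Z^d/2\pi\mathbf Z^d$ become equidistributed, because $\bigcap_NM^N\mathbf Z^d=\{0\}$. This gives (7).
3. Unitarity forces $m_0(t)=0$ for $t\ne0$, and $m_i(0)=0$ for $i\ne0$. This gives $\hat s_0(0)=1$, and also the dense set of zeros needed for $D>0$.

The rest of each proof is unchanged. ∎
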